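\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the characterization of attainable profiles\\ for conservation laws with discontinuous flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a scalar conservation law whose flux is one uniformly convex function for $x<0$ and another for $x>0$. Ancona and Chiri described the profiles that its $AB$-entropy solutions attain at time $T$ by Ole\u{\i}nik-type inequalities and conditions at the interface. Their statement needs a correction, and the complete description is due to Ancona and Talamini. We give a short proof of the complete characterization, for all connections at once. The proof rests on one property of the minimal action between two points: its derivative in the final point is a monotone function of the initial point. The same argument gives a formula for an initial datum that reaches the target, and the compactness of the attainable sets.
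\end{abstract}

\section*{Introduction}

We study the Cauchy problem
\begin{equation}\label{cl}
u_t+f(x,u)_x=0,\qquad u(\cdot,0)=\overline u,\qquad\qquad
f(x,u)=\begin{cases}f_l(u)&\text{if } x<0,\\ f_r(u)&\text{if } x>0,\end{cases}
\end{equation}
with uniformly convex $f_l,f_r$. An entropy condition at $x=0$, indexed by a pair of states $(A,B)$ called a connection, selects a semigroup of solutions $\mathcal S^{AB}_t$ \cite{AMG05,AKR,BKT}. Taking the initial datum as a control, one wants to describe the attainable set
\[
\mathcal A^{AB}(T)\doteq\big\{\mathcal S^{AB}_T\overline u:\ \overline u\in\mathbf L^\infty(\R)\big\}.
\]

Extending the work of Ancona and Marson \cite{AM} on fluxes independent of $x$, Ancona and Chiri \cite[Theorem~2.1]{AC} described this set by Ole\u{\i}nik-type inequalities and conditions on the traces at $x=0$. Adimurthi and Ghoshal \cite{AGh} studied it through an explicit formula for the solution. Ancona and Talamini \cite{AT1} then found attainable profiles that both papers had missed, and gave the first complete characterization. In fact, \emph{the statement printed in \cite{AC} is false}: each of its two inclusions fails, as we check in Section~\ref{sec:ex}. We therefore prove the corrected theorem. It has the hypotheses and the Ole\u{\i}nik-type inequalities of \cite{AC}, and gives necessary and sufficient conditions for every connection. The credit for the correction belongs to \cite{AT1}. Our contribution is the proof, and the single statement to which it leads.

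The earlier proofs analyse the waves that can meet at the interface and then, for each type of target, assemble a solution region by region. In \cite{AT1}, critical connections require a further approximation argument. None of these steps is needed here. A primitive of $\mathcal S^{AB}_T\overline u$ has the form $\min_y\{\overline U(y)+\Lambda(y,x)\}$, where $\overline U'=\overline u$, and $\partial_x\Lambda(y,x)$ is nonincreasing in $y$. It follows in a few lines that $\omega$ is attainable exactly when
\[
\omega(x)=\partial_x\Lambda(\varphi(x),x)\qquad\text{for some nondecreasing map }\varphi,
\]
with either slope allowed at a corner of $\Lambda$. The explicit conditions come from solving this equation for $\varphi(x)$. We use as known only the well-posedness of \eqref{cl}, with the interface condition on the traces, and classical characteristics away from the interface. No result of \cite{AGh,AC,AT1} is used.

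Several ingredients have appeared elsewhere. Hopf--Lax formulas for \eqref{cl} are due to Adimurthi, Mishra and Veerappa Gowda \cite{AG,AMG07}; see also \cite{CFGM}. We derive the one we need directly, by following characteristics that may run along the interface, as those of \cite{AT2} do. The minimal action on a junction was computed in \cite{IMZ}, and our way of writing it as a maximum over flux levels is that of the vertex test function in \cite{IM}. Recovering a datum by a backward Hopf--Lax formula is standard for continuous Hamiltonians \cite{BCJS,CP,EZ}. The two monotonicity arguments of Section~\ref{sec:proof} are familiar from optimization and mathematical economics \cite{To,Ro}. Reading the Ole\u{\i}nik-type inequalities as monotonicity of the feet of characteristics comes from \cite{AC,AM}.

Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} states the results. Section~\ref{sec:action} contains the formula and the lemmas. The characterization is proved in Section~\ref{sec:proof} and the compactness theorem in Section~\ref{sec:comp}. Section~\ref{sec:ex} compares our statement with that of \cite{AC}, whose arXiv numbering we follow.

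\section{Preliminaries and setting}\label{sec:prelim}

Throughout, $f_l,f_r\in C^2(\R)$ satisfy $f_l'',f_r''\ge c>0$, and $\theta_l,\theta_r$ are their minimum points. As in \cite{AC} we assume $f_l(0)=f_r(0)$, $f_l(1)=f_r(1)$, $\theta_l\ge0$ and $\theta_r\le1$. These normalizations play no role outside (P1) below. We write $f_{l,\pm}^{-1}$ and $f_{r,\pm}^{-1}$ for the inverses of the increasing $(+)$ and decreasing $(-)$ branches of the fluxes.

A \emph{connection} is a pair $(A,B)$ with $A\le\theta_l$, $B\ge\theta_r$ and $f_l(A)=f_r(B)$. It is \emph{critical} if $A=\theta_l$ or $B=\theta_r$. Set
\[
\gamma\doteq f_l(A),\qquad \overline A\doteq f_{l,+}^{-1}(\gamma),\qquad \overline B\doteq f_{r,-}^{-1}(\gamma),\qquad
\pi_l\doteq f_{l,+}^{-1}\circ f_r,\qquad \pi_r\doteq f_{r,-}^{-1}\circ f_l,
\]
where $\pi_l$ is defined on $[B,+\infty)$ and $\pi_r$ on $(-\infty,A]$. Let $k(x)=A$ for $x<0$ and $k(x)=B$ for $x>0$.

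\begin{defn}
An \emph{$AB$-entropy solution} is a bounded distributional solution $u\in C([0,+\infty);\mathbf L^1_{loc}(\R))$ of \eqref{cl} that satisfies the Kru\v{z}kov inequalities in $\{x<0\}$ and in $\{x>0\}$, together with
\[
|u-k|_t+\big[\sgn(u-k)\,(f(x,u)-\gamma)\big]_x\le0\qquad\text{in }\mathcal D'(\R\times(0,+\infty)).
\]
\end{defn}

We rely on two standard facts.

\begin{itemize}
\item[(P1)] \emph{Well-posedness and traces} \cite{AMG05,AKR,BKT,Pa}. Each $\overline u\in\mathbf L^\infty(\R)$ yields a unique $AB$-entropy solution $u(\cdot,t)=\mathcal S^{AB}_t\overline u$. As $\varepsilon\downarrow0$, the functions $u(-\varepsilon,\cdot)$ and $u(\varepsilon,\cdot)$ have essential limits $u_l$ and $u_r$ in $\mathbf L^1_{loc}$. For a.e.\ $t>0$,
\begin{equation}\label{interface}
f_l(u_l)=f_r(u_r)\ge\gamma,\qquad\qquad \big(u_l\le\theta_l\ \text{ and }\ u_r\ge\theta_r\big)\ \Longrightarrow\ (u_l,u_r)=(A,B).
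\end{equation}
\item[(P2)] \emph{Characteristics away from the interface} \cite{Da}. For $t>0$, the function $u(\cdot,t)$ has one-sided limits at every $x\ne0$, and we take it to be left continuous there. Follow the line of slope $f_u(x,u(x,t))$ backward from $(x,t)$ until it meets $\{x=0\}$ or $\{t=0\}$. At the interior points of this segment, called the backward characteristic from $(x,t)$, both one-sided limits of $u$ equal $u(x,t)$.
\end{itemize}

The substitution $u(x,t)\mapsto-u(-x,t)$ leads to a problem of the same kind, with left flux $f_r(-\,\cdot)$, right flux $f_l(-\,\cdot)$ and connection $(-B,-A)$. The words ``by symmetry'' refer to this substitution.

\section{Statement of the main results}\label{sec:main}

Fix $T>0$ and a connection $(A,B)$. Given $x\ne0$, we let $g$ denote the flux on the side of $x$ and $\widehat g$ the other flux. We write $\widehat v=\pi_l(v)$ if $x>0$, and $\widehat v=\pi_r(v)$ if $x<0$.

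The pointwise constraints involve a barrier $\beta:\R\setminus\{0\}\to\R$, defined by
\begin{equation}\label{beta}
\begin{aligned}
&T\int_{\overline B}^{\beta(x)}(s-\overline B)f_r''(s)\,ds=(B-\overline B)\,x, &&\beta(x)\in(\overline B,B), &&\text{if }\ 0<x<Tf_r'(B),\\
&T\int_{\beta(x)}^{\overline A}(\overline A-s)f_l''(s)\,ds=(\overline A-A)\,|x|, &&\beta(x)\in(A,\overline A), &&\text{if }\ Tf_l'(A)<x<0,
\end{aligned}
\end{equation}
and by $\beta(x)=(g')^{-1}(x/T)$ for all other $x$. The first integral, taken up to $B$, equals $(B-\overline B)f_r'(B)$, and similarly for the second. So $\beta$ is well defined, continuous and increasing on each half-line, with $\beta(0-)=\overline A$ and $\beta(0+)=\overline B$. We put
\[
Y(x)\doteq x-Tg'(\beta(x)).
\]
A pair $(x,v)$ is called
\begin{itemize}
\item \emph{outer} if $x>0$ and $v\le\beta(x)$, or if $x<0$ and $v\ge\beta(x)$;
\item \emph{inner} if $0<x<Tf_r'(v)$ and $v\ge B$, or if $Tf_l'(v)<x<0$ and $v\le A$.
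\end{itemize}
No pair is both. For outer pairs we set
\[
F(x,v)\doteq x-Tg'(v),\qquad\qquad \mathcal O(x,v)\doteq\frac1{Tg''(v)},
\]
and for inner pairs
\[
F(x,v)\doteq-\widehat g\,'(\widehat v)\Big(T-\frac{x}{g'(v)}\Big),\qquad
\mathcal O(x,v)\doteq\frac{g'(v)\,[\widehat g\,'(\widehat v)]^2}
{\widehat g\,''(\widehat v)\,[g'(v)]^2\,(Tg'(v)-x)+x\,[\widehat g\,'(\widehat v)]^2\,g''(v)}.
\]
Thus $F(x,v)$ is the foot at $t=0$ of the characteristic that reaches $(x,T)$ with state $v$, refracted at the interface if the pair is inner. Finally, as in \cite{AC}, the upper derivative $D^+\omega(x)\doteq\limsup_{z\to x}\frac{\omega(z)-\omega(x)}{z-x}$ is two-sided.

\begin{thm}\label{main}
A function $\omega\in\mathbf L^\infty(\R)$ belongs to $\mathcal A^{AB}(T)$ if and only if it has a representative, with one-sided limits at $x=0$, that satisfies the following conditions for some $L\le0\le R$.
\begin{itemize}
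\item[\rm(a)] The pair $(x,\omega(x))$ is inner for $x\in(L,0)\cup(0,R)$, and outer for $x\in(-\infty,L)\cup(R,+\infty)$.
\item[\rm(b)] $D^+\omega(x)\le\mathcal O(x,\omega(x))$ for all $x\notin\{L,0,R\}$.
\item[\rm(c)] One of the following holds:
\begin{itemize}
\item[\rm(c1)] $L=0<R$ and $\omega(0-)\ge\pi_l(\omega(0+))$;
\item[\rm(c2)] $L<0=R$ and $\omega(0+)\le\pi_r(\omega(0-))$;
\item[\rm(c3)] $L=0=R$;
\item[\rm(c4)] $L<0<R$, $\ \omega=A$ on $(L,0)$, and $F(x,\omega(x))\ge Y(L)$ at every $x\in(0,R)$ with $\omega(x)>B$;
\item[\rm(c5)] $L<0<R$, $\ \omega=B$ on $(0,R)$, and $F(x,\omega(x))\le Y(R)$ at every $x\in(L,0)$ with $\omega(x)<A$.
\end{itemize}
\end{itemize}
Every such $\omega$ belongs to $BV_{loc}(\R\setminus\{0\})$.
\end{thm}

The second main result of \cite{AC} holds as stated there.

\begin{thm}\label{compact}
Let $\mathcal G$ be a bounded measurable multifunction on $\R$ with closed convex values in $\R$. Let $\mathcal U$ be the set of $\overline u\in\mathbf L^\infty(\R)$ with $\overline u(x)\in\mathcal G(x)$ a.e., and let $\mathcal C$ be a compact set of connections, possibly a single one. As $\overline u$ ranges over $\mathcal U$ and $(A,B)$ over $\mathcal C$, the profiles $\mathcal S^{AB}_T\overline u$ form a compact subset of $\mathbf L^1_{loc}(\R)$, and the solutions $\mathcal S^{AB}_{(\cdot)}\overline u$ form a compact subset of $\mathbf L^1_{loc}(\R\times[0,T])$.
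\end{thm}

\section{A formula for $AB$-entropy solutions and technical lemmas}\label{sec:action}

The Legendre transform $g^*$ of either flux is strictly convex, has derivative $(g')^{-1}$, and satisfies
\begin{equation}\label{fenchel}
g^*(\lambda)\ge\lambda v-g(v),\qquad\text{with equality if and only if }\lambda=g'(v).
\end{equation}

\subsection{The action}

For a flux level $h\ge\gamma$, the states that move away from and towards the interface are, respectively,
\[
p_h(x)\doteq\begin{cases}f_{l,-}^{-1}(h)&\text{if }x<0,\\ f_{r,+}^{-1}(h)&\text{if }x>0,\end{cases}\qquad\qquad
q_h(y)\doteq\begin{cases}f_{l,+}^{-1}(h)&\text{if }y<0,\\ f_{r,-}^{-1}(h)&\text{if }y>0.\end{cases}
\]
The corresponding travel times, from $y$ to $0$ and from $0$ to $x$, are
\[
a_h(y)\doteq\frac{|y|}{|f_u(y,q_h(y))|},\qquad\qquad b_h(x)\doteq\frac{|x|}{|f_u(x,p_h(x))|},
\]
with values in $(0,+\infty]$. At the origin we set all four functions equal to $0$. Define
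\begin{equation}\label{action}
\begin{gathered}
G(y,x)\doteq\max_{h\ge\gamma}\big\{x\,p_h(x)-y\,q_h(y)-hT\big\},\qquad
E(y,x)\doteq\begin{cases}Tg^*\big(\frac{x-y}T\big)&\text{if }xy>0,\\ +\infty&\text{otherwise},\end{cases}\\
\Lambda\doteq\min\{G,E\}.
\end{gathered}
\end{equation}
Here $G$ is the cost of going from $(y,0)$ to $(x,T)$ by way of the interface, and $E$ is the cost of going straight.

The expression in braces has $h$-derivative $a_h(y)+b_h(x)-T$. Unless $x=y=0$, this decreases strictly to $-T$ as $h\to+\infty$. In all cases the maximizer is therefore unique, and equals
\begin{equation}\label{H}
H(y,x)\doteq\min\big\{h\ge\gamma:\ a_h(y)+b_h(x)\le T\big\}.
\end{equation}
On each closed quadrant $H$ is nondecreasing in $|x|$ and in $|y|$, hence locally bounded. Being the unique maximizer of a continuous function, it is continuous. So $G$ is locally Lipschitz, and comparing the maximizers at neighbouring points gives
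\[
\partial_xG=p_H(x)\quad(x\ne0),\qquad\qquad\partial_yG=-q_H(y)\quad(y\ne0).
\]
We abbreviate $a=a_H(y)$ and $b=b_H(x)$. By \eqref{H},
\begin{equation}\label{slack}
a+b\le T,\qquad\text{with equality if }H>\gamma.
\end{equation}

\begin{lem}\label{lem:growth}
The function $\Lambda$ is bounded above on the diagonal and Lipschitz on every strip $|x-y|\le N$. For every $\kappa>0$ there is $C_\kappa$ such that $\Lambda(y,x)\ge\kappa|x-y|-C_\kappa$.
\end{lem}

\begin{proof}
On the boundary of each quadrant where $E$ is finite, \eqref{fenchel} shows that $G$ does not exceed the continuous extension of $E$. Hence $\Lambda$ is locally Lipschitz on each closed quadrant, and so on $\R^2$. Choose $h\ge\gamma$ so large that each flux takes the value $h$ both below $-\kappa$ and above $\kappa$. Then $G\ge\kappa(|x|+|y|)-hT$ and, by \eqref{fenchel}, $E\ge\kappa|x-y|-hT$. The first bound also shows that on a strip $\Lambda=E$ outside a bounded set, which gives the remaining claims.
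\end{proof}

\subsection{The Hopf--Lax formula}

Let $u$ be an $AB$-entropy solution. As $u$ is a bounded weak solution, continuous in time, there is a Lipschitz function $U$ with $U_t=-f(x,u)$ a.e.\ and $U_x(\cdot,t)=u(\cdot,t)$ for every $t$. Put $\overline U\doteq U(\cdot,0)$.

\begin{prop}\label{prop:HL}
For every $x\ne0$,
\begin{equation}\label{HL}
U(x,T)=\min_{y\in\R}\big\{\overline U(y)+\Lambda(y,x)\big\}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{1.} Consider a segment from $(z,s)$ to $(z',s')$, with $s<s'$ and slope $\lambda$, that lies in one of the closed half-planes $\{\pm x\ge0\}$. Let $g$ be the flux there. Along almost every translate of the segment into the half-plane, the increment of $U$ is the time integral of $\lambda u-g(u)$. Letting the translation tend to zero, we get from \eqref{fenchel} and (P2)
\begin{equation}\label{segment}
U(z',s')-U(z,s)\le(s'-s)\,g^*(\lambda),\qquad\text{with equality on backward characteristics}.
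\end{equation}
In the same way (P1) gives
\begin{equation}\label{wait}
\tfrac{d}{dt}U(0,t)=-f_r(u_r(t))\le-\gamma\qquad\text{for a.e. }t.
\end{equation}

\textbf{2.} By \eqref{segment}, $U(x,T)-\overline U(y)\le E(y,x)$. Next, follow the polygonal path through $(y,0)$, $(0,a)$, $(0,T-b)$ and $(x,T)$. By \eqref{segment}, \eqref{wait} and the equality case of \eqref{fenchel},
\[
U(x,T)-\overline U(y)\le\big[-y\,q_H(y)-Ha\big]-\gamma\,(T-a-b)+\big[x\,p_H(x)-Hb\big].
\]
By \eqref{slack}, the right-hand side is $G(y,x)$. It remains to find one $y$ with $U(x,T)\ge\overline U(y)+\Lambda(y,x)$.

\textbf{3.} Let $N\doteq T\,\|f_u(\cdot,u)\|_{\mathbf L^\infty}$. Let $Z$ be the set of times $t\in[0,T]$ for which some $y\in[-N,N]$ satisfies
\begin{equation}\label{Z}
U(0,t)\ge\overline U(y)-y\,q_h(y)-ht\qquad\text{for all }h\ge\gamma.
\end{equation}
This set is closed and contains $0$. We claim that $Z=[0,T]$.

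Choose $\varepsilon_n\downarrow0$ such that $u(-\varepsilon_n,t)\to u_l(t)$ and $u(\varepsilon_n,t)\to u_r(t)$ for a.e.\ $t$. Take such a $t>0$ at which \eqref{interface} holds and $f_r(u_r(t))>\gamma$. Then $u_l(t)>\theta_l$ or $u_r(t)<\theta_r$, and by symmetry we assume the former. For large $n$, the backward characteristic from $(-\varepsilon_n,t)$ has positive slope, so it reaches the initial line. Passing to the limit in \eqref{segment}, we obtain
\[
U(0,t)=\overline U(y)+tf_l^*(-y/t),\qquad y\doteq-tf_l'(u_l(t))<0.
\]
Now \eqref{fenchel} with $v=q_h(y)$ shows that $t\in Z$.

Hence $f_r(u_r)=\gamma$ a.e.\ outside $Z$. Given any $t\in[0,T]$, let $s\doteq\max(Z\cap[0,t])$. By \eqref{wait},
\[
U(0,t)=U(0,s)-\gamma(t-s)\ge U(0,s)-h(t-s)\qquad\text{for all }h\ge\gamma.
\]
So \eqref{Z} passes from $s$ to $t$, and the claim follows.

\textbf{4.} If the backward characteristic from $(x,T)$ ends at $(y,0)$ with $y\ne0$, then $U(x,T)=\overline U(y)+E(y,x)$. Otherwise it ends at a point $(0,t)$. In that case \eqref{segment} and \eqref{fenchel} give $U(x,T)\ge U(0,t)+x\,p_h(x)-h(T-t)$ for all $h\ge\gamma$. Adding \eqref{Z} and maximizing over $h$, we find $U(x,T)\ge\overline U(y)+G(y,x)$.
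\end{proof}

\subsection{The slopes of the action}

For $x\ne0$, let $K(y,x)$ be the set of $x$-derivatives of those functions among $G,E$ that equal $\Lambda$ at $(y,x)$. It has one or two elements. These functions touch $\Lambda(y,\cdot)$ from above, so $K(y,x)=\{\partial_x\Lambda(y,x)\}$ wherever this derivative exists. We set
\[
\Phi(x,v)\doteq\{y\in\R:\ v\in K(y,x)\}.
\]

\begin{lem}\label{lem:K}
The following hold.
\begin{itemize}
\item[\rm(i)] $Y$ is negative on $(Tf_l'(A),0)$, positive on $(0,Tf_r'(B))$, strictly decreasing on each of these intervals, and zero elsewhere.
\item[\rm(ii)] If $y<y'$, $v\in K(y,x)$ and $v'\in K(y',x)$, then $v\ge v'$.
\item[\rm(iii)] $\Phi(x,v)$ is empty unless $(x,v)$ is inner or outer. For such pairs $\Phi(x,v)=\{F(x,v)\}$, except that
\[
\Phi(x,B)=[F(x,B),Y(x)]\ \text{ if }\ 0<x<Tf_r'(B),\qquad
\Phi(x,A)=[Y(x),F(x,A)]\ \text{ if }\ Tf_l'(A)<x<0.
\]
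\end{itemize}
\end{lem}

\begin{proof}
By symmetry we take $x>0$. Write $w\doteq(f_r')^{-1}\big((x-y)/T\big)$.

\textbf{1.} We compare $G$ and $E$ for $y>0$. Here $\partial_xE=-\partial_yE=w$. Since $0<a,b<T$, we have $-y/a<(x-y)/T<x/b$, that is,
\[
q_H(y)<w<p_H(x).
\]
Hence $G-E$ is strictly increasing in both $x$ and $y$. Moreover, if $H>\gamma$ then $a+b=T$, and by strict convexity
\begin{equation}\label{jensen}
G=af_r^*(-y/a)+bf_r^*(x/b)>E.
\end{equation}

If $x\ge Tf_r'(B)$, then $b_\gamma(x)\ge T$. So $H>\gamma$ and $G>E$ for all $y>0$, while $Y(x)=0$.

Now let $x<Tf_r'(B)$. Then $G(0,x)=Bx-\gamma T<E(0+,x)$ by \eqref{fenchel}, whereas \eqref{jensen} applies for large $y$. So $G-E$ vanishes at exactly one $y>0$, and this zero is a strictly decreasing function of $x$. At the zero, \eqref{jensen} forces $H=\gamma$, and thus $\overline B<w<B$. Substituting $y=x-Tf_r'(w)$, we get
\[
0=G-E=Bx-\overline By-\gamma T-T\big(wf_r'(w)-f_r(w)\big)
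=(B-\overline B)\,x-T\int_{\overline B}^w(s-\overline B)f_r''(s)\,ds.
\]
Therefore $w=\beta(x)$, and the zero is $Y(x)$. This proves (i). It also shows that $H(y,x)=\gamma$ for $0\le y\le Y(x)$ whenever $Y(x)>0$.

\textbf{2.} By Step 1, the elements of $K(y,x)$ are
\begin{equation}\label{K}
f_{r,+}^{-1}(H(y,x))\quad\text{if }y\le Y(x),\qquad\qquad w\quad\text{if }y\ge Y(x).
\end{equation}
(The two values agree when $y=Y(x)=0$.) The first is nonincreasing in $y$ and ends at $\max\{B,\beta(x)\}$. The second decreases from $\beta(x)$ to $-\infty$. This proves (ii).

The second value produces each outer pair $(x,v)$ exactly once, at $y=F(x,v)$. If $Y(x)>0$, the first equals $B$ on $[0,Y(x)]$. For $y<0$ the first always produces an inner pair, because $b<T$. Conversely, let $(x,v)$ be inner, $y<0$ and $h=f_r(v)$. The inequality $a_h(y)+b_h(x)\le T$ then reads $y\ge F(x,v)$, and likewise with equality. By \eqref{H}, the relation $H(y,x)=f_r(v)$ means $y=F(x,v)$ if $v>B$, and $y\ge F(x,B)$ if $v=B$. This proves (iii).
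\end{proof}

The last lemma translates conditions (b) and (c). It involves only the definitions and Lemma~\ref{lem:K}.

\begin{lem}\label{lem:sel}
Let $\omega$ have one-sided limits at $0$ and satisfy {\rm(a)}. Then {\rm(b)} and {\rm(c)} hold if and only if there is a nondecreasing map $\varphi$ on $\R\setminus\{L,0,R\}$ with $\varphi(x)\in\Phi(x,\omega(x))$ at every point.
\end{lem}

\begin{proof}
Put $\phi(x)\doteq F(x,\omega(x))$.

\textbf{1.} We show that (b) holds if and only if $\phi$ is nondecreasing on each of the four intervals in (a). By symmetry, consider $x>0$. On $(R,+\infty)$ use the function $\Psi(x,v)\doteq x-Tf_r'(v)$. On $(0,R)$ use $\Psi\doteq-F^2$, defined on the inner pairs, where $F\le0$. In both cases $\phi$ is nondecreasing exactly when $\Psi(\cdot,\omega(\cdot))$ is.

In the inner case write $\lambda=f_l'(\pi_l(v))$ and $\tau=T-x/f_r'(v)>0$. We have $(\lambda^2)'=2f_l''(\pi_l(v))f_r'(v)$. So $\Psi=-\lambda^2\tau^2$ is $C^1$ up to $v=B$, even if $\lambda$ vanishes there, and
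\[
\Psi_x=\frac{2\lambda^2\tau}{f_r'(v)},\qquad\qquad
\Psi_v=-2\tau\Big(f_l''(\pi_l(v))\,f_r'(v)\,\tau+\frac{\lambda^2\,x\,f_r''(v)}{[f_r'(v)]^2}\Big).
\]
In both cases, then, $\Psi_v<0$ and $\mathcal O=-\Psi_x/\Psi_v$. For $z$ near $x$,
\[
\Psi(z,\omega(z))-\Psi(x,\omega(x))=\Psi(z,\omega(x))-\Psi(x,\omega(x))+\int_{\omega(x)}^{\omega(z)}\Psi_v(z,v)\,dv.
\]
Hence, if the difference quotients of $\omega$ at $x$ tend to $d\in[-\infty,+\infty]$ along a sequence, those of $\Psi(\cdot,\omega(\cdot))$ tend to $\Psi_x+\Psi_v\,d$. So (b) says that $\Psi(\cdot,\omega(\cdot))$ has nonnegative two-sided lower derivative at every point of the interval. This is equivalent to its being nondecreasing.

\textbf{2.} Write $\Phi(x,\omega(x))=[m(x),M(x)]$. A map $\varphi$ as in the statement exists if and only if
\begin{equation}\label{order}
m(x)\le M(x')\qquad\text{whenever }x<x',
\end{equation}
since one can then take $\varphi(x)=\sup_{z\le x}m(z)$. Let
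\[
J_l\doteq\{x\in(L,0):\omega(x)<A\},\qquad J_r\doteq\{x\in(0,R):\omega(x)>B\}.
\]
Lemma~\ref{lem:K} gives the following values and signs.
\[
\begin{array}{c|cccccc}
 &(-\infty,L)&(L,0)\setminus J_l&J_l&J_r&(0,R)\setminus J_r&(R,+\infty)\\ \hline
m&\phi\le Y\le0&Y<0&\phi>0&\phi<0&\phi\le0&\phi\ge Y\ge0\\
M&\phi&\phi\ge0&\phi&\phi&Y>0&\phi
\end{array}
\]
For $x,x'$ in the same one of the four intervals, \eqref{order} is equivalent to $\phi(x)\le\phi(x')$. Up to symmetry, the only case to check is $0<x<x'<R$ with $\omega(x')=B$. There both inequalities hold automatically, because $\phi(x)\le F(x,B)\le F(x',B)=\phi(x')$.

For $x,x'$ in different intervals, the table gives $m(x)\le0\le M(x')$ unless $x'\in J_r$ or $x\in J_l$. By Step 1, condition \eqref{order} is therefore equivalent to (b) together with
\begin{equation}\label{cross}
\phi\ge\sup_{x<0}m(x)\ \text{ on }J_r,\qquad\qquad \phi\le\inf_{x>0}M(x)\ \text{ on }J_l.
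\end{equation}

\textbf{3.} Assuming (b), we check that \eqref{cross} is equivalent to (c). If $L=R=0$, it is void.

If $L=0<R$, it says that $\phi\ge-Tf_l'(\omega(0-))$ on $J_r$. This follows from (c1), because $\phi\ge\phi(0+)\ge-Tf_l'(\pi_l(\omega(0+)))$ on $(0,R)$. Conversely, if $\omega(0+)>B$ it gives (c1) as $x\downarrow0$. If $\omega(0+)=B$, then (c1) reads $\omega(0-)\ge\overline A=\beta(0-)$, which holds by (a). The case $L<0=R$ is symmetric.

If $L<0<R$, the signs in the table show that \eqref{cross} forces $J_l$ or $J_r$ to be empty. When $J_l$ is empty, $m$ is nondecreasing and at most $Y$ on $(-\infty,L)$, and it equals the decreasing function $Y$ on $(L,0)$. So $\sup_{x<0}m=Y(L)$, and \eqref{cross} is (c4). When $J_r$ is empty it is (c5), by symmetry.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The conditions are necessary}

Let $\omega=\mathcal S^{AB}_T\overline u$ and $W\doteq U(\cdot,T)$. For $x\ne0$, let $\varphi(x)$ be the least minimizer in \eqref{HL}. It exists by Lemma~\ref{lem:growth}.

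The map $\varphi$ is nondecreasing. Indeed, if $y<y'\doteq\varphi(x)$, the function
\[
z\mapsto\overline U(y)+\Lambda(y,z)-\overline U(y')-\Lambda(y',z)
\]
is positive at $z=x$, and it is nondecreasing by Lemma~\ref{lem:K}(ii). So $y$ is not a minimizer at any $z>x$.

By \eqref{HL}, one of the functions $\overline U(\varphi(x))+G(\varphi(x),\cdot)$ and $\overline U(\varphi(x))+E(\varphi(x),\cdot)$ touches $W$ from above at $x$. Hence $W'(x)\in K(\varphi(x),x)$ wherever $W'(x)$ exists. After changing $\omega$ on a null set, we have
\begin{equation}\label{select}
\omega(x)\in K(\varphi(x),x),\quad\text{that is,}\quad\varphi(x)\in\Phi(x,\omega(x)),\qquad\text{for all }x\ne0.
\end{equation}
In particular $\omega$ is locally bounded, and every pair $(x,\omega(x))$ is inner or outer.

Suppose that $0<x<x'$, with $(x,\omega(x))$ outer and $(x',\omega(x'))$ inner. Then $\varphi(x)\ge Y(x)\ge0$. By Lemma~\ref{lem:K}, either $\omega(x')>B$ and $\varphi(x')<0$, or $\omega(x')=B$ and $\varphi(x')\le Y(x')<Y(x)$. Both contradict $\varphi(x)\le\varphi(x')$. So on $(0,+\infty)$ the inner points precede the outer ones, and outer points exist because $\omega\in\mathbf L^\infty$. This defines $R$, and symmetrically $L$, so that (a) holds.

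By \eqref{K} and Lemma~\ref{lem:K}(iii),
\[
\omega(x)=f_{r,+}^{-1}\big(H(\varphi(x),x)\big)\ \text{ on }(0,R),\qquad
\omega(x)=(f_r')^{-1}\Big(\frac{x-\varphi(x)}T\Big)\ \text{ on }(R,+\infty).
\]
As $\varphi$ is monotone and $H$ is continuous, $\omega(0+)$ exists. So does $\omega(0-)$, by symmetry. Lemma~\ref{lem:sel} now gives (b) and (c). Finally, $\mathcal O\le1/(cT)$ for outer pairs and $\mathcal O\le g'(v)/(cx)$ for inner pairs. So (b) is a one-sided Lipschitz bound away from the origin, and $\omega\in BV_{loc}(\R\setminus\{0\})$.

\subsection{The conditions are sufficient}

Let $\omega$ satisfy (a)--(c), let $\varphi$ be given by Lemma~\ref{lem:sel}, and let $W$ be a primitive of $\omega$. Define
\begin{equation}\label{datum}
\overline U(y)\doteq\max_{z\in\R}\big\{W(z)-\Lambda(y,z)\big\}.
\end{equation}
Since $W$ is Lipschitz, Lemma~\ref{lem:growth} confines the maximizers to a strip $|z-y|\le N$. As $\Lambda$ is Lipschitz on strips, $\overline U$ is Lipschitz, and $\overline u\doteq\overline U'\in\mathbf L^\infty(\R)$.

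Fix $x\notin\{L,0,R\}$ and put $y=\varphi(x)$. Since $\omega(z)\in K(\varphi(z),z)$ and $\varphi$ is nondecreasing, Lemma~\ref{lem:K}(ii) gives
\[
\omega(z)\ge\partial_z\Lambda(y,z)\ \text{ for a.e. }z<x,\qquad\qquad
\omega(z)\le\partial_z\Lambda(y,z)\ \text{ for a.e. }z>x.
\]
Thus the maximum in \eqref{datum} is attained at $z=x$, that is, $W(x)=\overline U(y)+\Lambda(y,x)$. For every other $y'$, \eqref{datum} gives $W(x)\le\overline U(y')+\Lambda(y',x)$. So $W(x)$ is the right-hand side of \eqref{HL}, and Proposition~\ref{prop:HL} yields $\mathcal S^{AB}_T\overline u=W'=\omega$. \qed

\begin{rem}
The backward operator of \cite{AT1} reflects $\omega$ in $x$, evolves it with the two fluxes exchanged and the connection $(\overline B,\overline A)$, and reflects again. By \eqref{action}, the action of the exchanged problem is $(y,x)\mapsto\Lambda(-x,-y)$. By Proposition~\ref{prop:HL}, that operator therefore sends $\omega$ to the derivative of \eqref{datum}. So we have also recovered the result of \cite[Theorem~1.1]{AT1} that the attainable profiles are the fixed points of the backward-forward operator.
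\end{rem}

\section{Proof of Theorem \ref{compact}}\label{sec:comp}

Take $\overline u_n\in\mathcal U$ and $(A_n,B_n)\in\mathcal C$. Along a subsequence, $(A_n,B_n)\to(A,B)\in\mathcal C$ and $\overline u_n\rightharpoonup\overline u$ weakly$^*$, with $\overline u\in\mathcal U$ by Mazur's lemma. Let $u_n$ and $u$ be the corresponding solutions. By dominated convergence, it suffices to show that the $u_n$ are uniformly bounded and that $u_n(\cdot,T)\to u(\cdot,T)$ a.e., for an arbitrary $T>0$.

Let $H_*$ be the function \eqref{H} for the lowest possible level $\max\{\min f_l,\min f_r\}$. Then $H_n=\max\{\gamma_n,H_*\}\to H$ uniformly. Hence $G_n\to G$ and $\partial_xG_n\to\partial_xG$ locally uniformly, and the constants in Lemma~\ref{lem:growth} can be chosen independent of $n$. The minimizers in \eqref{HL} thus lie in a fixed strip. By \eqref{select}, $|u_n(\cdot,T)|$ is bounded by a constant that depends on the data only through $\sup_n\|\overline u_n\|_{\mathbf L^\infty}$ and $\mathcal C$. The scaling $u(x,t)\mapsto u(sx,st)$ gives the same bound at all times.

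Normalize the primitives by $\overline U_n(0)=\overline U(0)=0$. Then $\overline U_n\to\overline U$ locally uniformly. By \eqref{HL}, the same is true of $W_n\doteq U_n(\cdot,T)\to W\doteq U(\cdot,T)$. Fix $x\ne0$ at which $W$ and all the $W_n$ are differentiable. Each $W_n$ is touched from above at $x$ by $\overline U_n(y_n)+G_n(y_n,\cdot)$ or by $\overline U_n(y_n)+E(y_n,\cdot)$, with $(y_n)$ bounded. Every subsequence has a further one along which $y_n$ converges and the same alternative occurs. Along it, the touching functions converge in $C^1$ near $x$ to a function that touches $W$ from above at $x$. Hence $W_n'(x)\to W'(x)$. \qed

\section{Comparison with the original statement}\label{sec:ex}

Theorem 2.1 of \cite{AC} asserts that $\mathcal A^{AB}(T)$ is the union of three classes $\mathcal A_1(T)$, $\mathcal A_2(T)$ and $\mathcal A_3^{AB}(T)$. They correspond to our cases (c1), (c2) and (c3)--(c5). Its Ole\u{\i}nik-type inequalities are those in (b). Its other inequalities, and its conditions on the traces, are recovered from Theorem~\ref{main} as follows. We omit the symmetric statements.
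\begin{itemize}
\item By (a), $f_r'(\omega(x))>x/T$ on $(0,R)$ and $f_r'(\omega(x))\le x/T$ on $(R,+\infty)$. (In $\mathcal A_1(T)$ the points of equality are counted in $(0,R)$.) If $R>0$, then $\omega(R-)\ge\beta(R)\ge\omega(R+)$.
\item If $L=0$, the inequality $\phi(x)\le\phi(0-)$ reads $f_l'(\omega(x))\ge x/T+f_l'(\omega(0-))$ for $x<0$.
\item In case (c1), $\omega(0+)\ge B$ and $\omega(0-)\ge\pi_l(\omega(0+))$. In case (c3), $\omega(0-)\ge\overline A$ and $\omega(0+)\le\overline B$. For a non-critical connection these describe the trace sets $\mathcal T_1$ and $\mathcal T_{3,-}\cup\mathcal T_{3,+}$ of \cite{AC}. In case (c4) the traces are $(A,B)$, since $\omega(0+)>B$ would give $\phi(0+)<-Tf_l'(\overline A)=Y(0-)<Y(L)$.
\end{itemize}

There are two substantial changes. Condition (a) excludes the values between $\beta(x)$ and $B$ for $x>0$, and those between $A$ and $\beta(x)$ for $x<0$. Conditions (c4) and (c5) allow $\omega$ to be nonconstant on one of the intervals $(L,0)$ and $(0,R)$. The examples below show, without using Theorem~\ref{main}, that both changes are needed.

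Let $(A,B)$ be non-critical. A profile with traces $(A,B)$ lies in neither $\mathcal A_1(T)$ nor $\mathcal A_2(T)$. For such a profile, the definition of $\mathcal A_3^{AB}(T)$ asks for $L\le0\le R$ with $\omega(L-)\ge\omega(L+)$ and $\omega(R-)\ge\omega(R+)$, which forces $L<0<R$ if $A<B$. When $L<0<R$, the remaining requirements are $D^+\omega\le1/(Tg''(\omega))$ outside $[L,R]$ and
\begin{equation}\label{old}
\omega=A\text{ on }(L,0),\quad\ \omega=B\text{ on }(0,R),\quad\ f_l'(\omega(x))\ge\frac xT\text{ for }x<L,\quad\ f_r'(\omega(x))\le\frac xT\text{ for }x>R.
\end{equation}

\begin{exmp}[A profile in $\mathcal A_3^{AB}(T)$ that is not attainable]
Let $\omega$ take the values $\theta_l$, $A$, $B$, $\theta_r$ on $(-\infty,-\delta)$, $(-\delta,0)$, $(0,\delta)$, $(\delta,+\infty)$, respectively. It lies in $\mathcal A_3^{AB}(T)$ for every $\delta>0$. Suppose that $\omega=u(\cdot,T)$ for an $AB$-entropy solution $u$. By (P2), $u=\theta_r$ on the line $x=2\delta$ for $0<t<T$. Backward characteristics cannot cross this line, so $f_r'(u(x,T/2))\ge-4\delta/T$ for $0<x<2\delta$. Conservation of mass in $(0,2\delta)\times(T/2,T)$ and \eqref{interface} give
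\[
\frac T2\big(\gamma-f_r(\theta_r)\big)\le\int_0^{2\delta}\big(u(x,T)-u(x,T/2)\big)\,dx\le2\delta\Big(B-(f_r')^{-1}(-4\delta/T)\Big).
\]
The left-hand side is a positive constant, so this is false for small $\delta$.
\end{exmp}

\begin{exmp}[An attainable profile in none of the three classes]
Let $f_l(u)=f_r(u)=u^2/2$, $(A,B)=(-1,1)$ and $T=4$. These choices meet the hypotheses of \cite{AC}. Set
\[
u(x,t)\doteq\begin{cases}
-1&\text{if }t>1\text{ and }-(\sqrt t-1)^2<x<0,\\
1&\text{if }t>1\text{ and }0<x<t-1,\\
\max\big\{-1,\,\min\{2,(x+1)/t\}\big\}&\text{otherwise}.
\end{cases}
\]
The only discontinuity off the interface joins the left state $2/\sqrt t-1$ to the right state $-1$ with speed $1/\sqrt t-1$, so it is an admissible shock. Both traces at $x=0$ equal $\min\{2,1/t\}>1$ for $t<1$, and the traces are $(A,B)$ for $t>1$. Hence $u$ is an $AB$-entropy solution.

The profile $\omega=u(\cdot,4)$ has traces $(A,B)$, and $\omega(x)=(x+1)/4>\max\{B,x/T\}$ on $(3,7)$. So \eqref{old} fails for every $R>0$. In Theorem~\ref{main}, this profile falls under (c4) with $L=-1$ and $R=8$. The example also shows that the traces $(A,B)$ can first appear at a positive time, contrary to \cite[Proposition~3.1(i)]{AC}.
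\end{exmp}

\end{document}
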